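# Renormalization-group limit cycles of coupled Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonreciprocally coupled order parameters have been predicted to flow to non-equilibrium fixed points (NEFPs) with a complex correlation-length exponent. Such a fixed point produces log-periodic behavior only away from criticality, and its stability has not been established. We show that nonreciprocity can instead produce an attracting limit cycle of the renormalization group (RG), so that scale invariance is discrete at the critical point itself. We first compute the two-loop vertex corrections, which enter the fixed-point conditions at leading order and were omitted in earlier work. With them, the published NEFP of two coupled Ising models is no longer a fixed point. We then construct a local model of $2m+1$ Ising fields with two tuning parameters. For infinitely many $m$, it has an NEFP in $d=4-\epsilon$ with complex $\nu$ that is stable in every direction on the critical surface. At $\epsilon_c=O(m^{-1/2})$, this fixed point undergoes a supercritical Hopf bifurcation. Just above $\epsilon_c$, the critical correlations are log-periodic at arbitrarily long distances.

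## I. Introduction

Driven systems need not relax along the gradient of a free energy, yet their critical points usually behave as if they did. Young, Gorshkov, Foss-Feig and Maghrebi [1] proposed an exception: two Ising order parameters whose cross couplings have opposite signs. They reported NEFPs with a complex exponent $\nu$, spiraling phase boundaries and a scale-dependent temperature. The analysis was extended to $O(n_1)\times O(n_2)$ symmetry in Ref. [2]. Related work treats oscillatory order [3], the relevance of weak nonreciprocity [4] and conserved dynamics [5,6]; see Ref. [7] for a review.

These results leave two questions open. The first is stability, since Ref. [1] determined the stability eigenvalues of its NEFPs only to $O(\epsilon)$, where two directions are marginal. The second concerns discrete scale invariance. A complex $\nu$ describes how a system leaves criticality, while exactly at a fixed point the correlations are pure power laws. Discrete scale invariance of the critical state requires a limit cycle of the couplings, a possibility raised by Wilson [8].

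RG cycles are known in other settings, such as the Efimov effect [9]. Near four dimensions, they have been found in systems with quenched disorder. The cycle of Weinrib and Halperin is unstable [10], whereas Yerzhakov and Maciejko obtained a stable one for Dirac fermions with long-range correlated disorder [11]. A spin-glass example has also been proposed [12]. Jepsen, Klebanov and Popov found cycles in a clean scalar theory continued to non-integer rank [13]. To our knowledge, no attracting cycle has been derived in a controlled expansion for a clean classical model with local interactions and an integer number of fields.

In this work we derive one. Section II states the results, Sec. III defines the model, and Sec. IV contains the RG analysis. We conclude in Sec. V. The Appendices evaluate the diagrams and bound the higher orders.

## II. Main results

We consider $n_i$-component order parameters obeying

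$$
\partial_t\Phi_i=D_i\Big[\nabla^2\Phi_i-r_i\Phi_i-\sum_j g_{ij}|\Phi_j|^2\Phi_i\Big]+\xi_i. \tag{1}
$$

The noises $\xi_i$ are independent and white, with variance $2D_i$ per component. This normalization of the fields sets all temperatures to one, and the dynamics is nonreciprocal when $g_{ij}\ne g_{ji}$. We measure couplings in units of $8\pi^2\epsilon$ and use the RG time $\ell=\epsilon\ln(\Lambda/\mu)$, which increases toward the infrared. A dot denotes $d/d\ell$, and

$$
L=\ln\tfrac43,\qquad c=6L-1,\qquad y_i=(n_i+2)g_{ii}.
$$

All results hold in the usual sense of the perturbative RG, in minimal subtraction.

### A. Two order parameters

Let $p=g_{12}$ and $q=g_{21}$. The ratio $p/q$ does not flow at one loop. At two loops and $D_1=D_2$, we find

$$
\frac{d}{d\ell}\ln\Big|\frac pq\Big|=\epsilon L\,(p-q)\big[6(y_1+y_2)-4(n_2p+n_1q)-4(p+q)\big]. \tag{2}
$$

References [1,2] retain only the part $-2\epsilon L(p-q)(n_2p+n_1q)$, which comes from the renormalization of the temperatures. The remainder comes from vertex diagrams of the same order. It has two consequences.

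- The NEFPs of Ref. [1] have $D_1=D_2$, $y_1+y_2=1$ and $p=-q=\pm1/(2\sqrt3)$. There the right side of Eq. (2) equals $\pm2\sqrt3L\epsilon$, so they are not fixed points.
- At the equilibrium $O(N)$ point, with $N=n_1+n_2$, nonreciprocity is weakly relevant. Its scaling exponent is $2L\epsilon^2/(N+8)$.

### B. A stable non-equilibrium fixed point

The phenomena proposed in Ref. [1] do occur in a larger model, defined in Sec. III. It depends on a prime power $m\equiv5 \pmod 8$ and on an associated Jacobi sum $J$, with $|J|=\sqrt m$. We require $\operatorname{Re}J\ge\sqrt m/2$, which holds for infinitely many $m$. As in Ref. [1], two masses must be tuned to reach criticality.

For every sufficiently large such $m$, there is a threshold

$$
\epsilon_c=\frac{1+O(m^{-1/2})}{4(4L-1)\operatorname{Re}J}\approx\frac{1.66}{\operatorname{Re}J}. \tag{3}
$$

For $0<\epsilon<\epsilon_c$, the model has an NEFP that is stable against all symmetry-allowed perturbations other than the two masses. To leading order in $\epsilon$ and $m^{-1/2}$, its exponents are

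$$
\nu^{-1}=2-\Big(\frac12\pm\frac i4\Big)\epsilon,\qquad z=2+\frac{5c}{192}\epsilon^2,\qquad \eta'=\frac{5}{192}\epsilon^2,\qquad \eta=\eta'-\frac L8\epsilon^2. \tag{4}
$$

Here $\eta$ and $\eta'$ are the correlation and response exponents of the $2m$ equivalent fields. Their difference signals a violation of the fluctuation-dissipation theorem.

### C. An attracting limit cycle

At $\epsilon_c$, the NEFP undergoes a supercritical Hopf bifurcation. For $\epsilon$ in an interval above $\epsilon_c$, an open set of critical models flows to a limit cycle. Its dimensionless amplitude $\kappa$ obeys

$$
\kappa^2\simeq1.50\,(\epsilon/\epsilon_c-1). \tag{5}
$$

Exactly at criticality, the equal-time correlation function at small momentum takes the form

$$
\mathcal C(k)\propto k^{-2+\bar\eta}\big[1+0.047\,\epsilon\,\kappa^2\cos(\epsilon\ln k+\text{const})+\dots\big], \tag{6}
$$

where $\bar\eta$ is the average of $\eta$ over the cycle. The modulation does not decay as $k\to0$. Since $\epsilon_c\to0$ as $m\to\infty$, the bifurcation lies within the controlled regime of the expansion.

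## III. Model

### A. Fields and symmetries

We take one Ising field $\psi$ and $m$ two-component fields $\Phi_i$. The label $i$ runs over the finite field $\mathbb F_m$ and is purely internal. We impose three symmetries:

- the reflection $\psi\to-\psi$;
- an independent $O(2)$ acting on each $\Phi_i$;
- the relabelings $i\to a^4i+b$, with $a\neq0$.

The most general dynamics, up to irrelevant terms, is then Eq. (1). It has two masses, one ratio $w=D_\Phi/D_\psi$, and the couplings

$$
g_{\psi\psi}=y/3,\quad g_{\psi i}=p,\quad g_{i\psi}=q,\quad g_{ii}=u,\quad g_{ij}=h(i-j),
$$

where $h(0)=0$ and $h(a^4x)=h(x)$. We work in either of the two sectors with $pq<0$.

The continuous symmetry is only a convenience. Suppose each $\Phi_i$ is a pair of Ising fields with an exchange symmetry. One further coupling is then allowed, the cubic anisotropy $v$. The subspace $v=0$ is invariant, and near it $\dot v=(1-12u)v$. We will find $u\simeq1/8$, so $v$ is irrelevant. All our results therefore apply to $2m+1$ coupled Ising fields.

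### B. Coupling algebra

Let $\chi$ be a multiplicative character of order four, with $\chi(0)=0$. Since $m\equiv5\pmod 8$, we have $\chi(-1)=-1$. Thus $\chi$ is odd and $\chi^2$ is even. Define

$$
J=\sum_x\chi(x)\chi^2(1-x),\qquad \gamma+i\gamma_\perp=J/m .
$$

Both $\gamma$ and $\gamma_\perp$ are $O(m^{-1/2})$. We write $*$ for convolution (matrix multiplication) and $\circ$ for the pointwise product. The standard properties of Jacobi sums [14] give $|J|=\sqrt m$ and, at $x\ne0$,

$$
\chi*\chi^2=J\bar\chi,\qquad \chi*\chi=-J\chi^2,\qquad \chi*\bar\chi=1,\qquad \chi^2*\chi^2=-1 .
$$

For $m=5$ one finds $J=1+2i$. The Hasse–Davenport relation [14] then gives $J=(1+2i)^r$ for $m=5^r$ with $r$ odd. The argument of $1+2i$ is an irrational multiple of $\pi$, so infinitely many $r$ satisfy $\operatorname{Re}J\ge\sqrt m/2$.

With $e^{2i\alpha}=-i\bar J/\sqrt m$, we parametrize $h$ at $x\neq0$ as

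$$
h=\frac{\sigma}{2m}+\frac{B\chi^2}{2\sqrt m}+\frac{e^{i\alpha}(A+iC)\chi+\text{c.c.}}{2\sqrt{2m}} . \tag{7}
$$

The real couplings $\sigma$ and $B$ are reciprocal, while $A$ and $C$ are nonreciprocal. We denote the nonconstant part by the triple $F=(B,A,C)$. Transposition maps it to $(B,-A,-C)$. The identities above give the nonconstant parts of the products:

$$
\begin{aligned}
2F*F'&=(-AC'-CA',\;BC'+CB',\;AB'+BA'),\\
2F\circ F'&=\gamma\,(AC'+CA',\;BC'+CB',\;AB'+BA')\\
&\quad+\gamma_\perp(CC'-AA',\;-AB'-BA',\;BC'+CB').
\end{aligned} \tag{8}
$$

Finally, we set $P=-2mpq$ and $e=-p/q$. We take $m$ large with $u,y,\sigma,A,B,C,P,e,w$ of order one.

## IV. Renormalization group analysis

### A. RG equations

The one-loop flow of Eq. (1) is

$$
\dot g_{ij}=g_{ij}-\sum_kn_kg_{ik}g_{kj}-2g_{ij}(g_{ii}+g_{jj})-4g_{ij}\frac{D_ig_{ij}+D_jg_{ji}}{D_i+D_j}. \tag{9}
$$

Inserting Eqs. (7) and (8), we obtain, exactly in $m$,

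$$
\begin{aligned}
\dot B&=(1-8u)B+2AC-(2\sigma/m)B,\\
\dot A&=(1-8u)A-2(1+\gamma)BC+2\gamma_\perp AB,\\
\dot C&=(1-8u)C-2(1+\gamma)AB-2\gamma_\perp BC.
\end{aligned} \tag{10}
$$

Up to $O(m^{-1/2})$, the remaining couplings obey

$$
\begin{aligned}
\dot u&=u-10u^2+\tfrac12(A^2+C^2-B^2),\\
\dot\sigma&=(1-8u)\sigma-\sigma^2-(A^2+B^2+C^2)+P,\\
\dot P&=2P(1-y-4u-\sigma),\\
\dot y&=y-3y^2+3P .
\end{aligned} \tag{11}
$$

The ratios $e$ and $w$ first flow at two loops. Their flow involves the functions

$$
\begin{gathered}
f(w)=\frac1w\ln\frac{2+2w}{2+w},\qquad H(w)=f(w)-\frac{w(3+w)}{4(1+w)(2+w)},\\
G(w)=\ln\frac{(1+w)^2}{w(2+w)}-\frac1{(1+w)(2+w)} .
\end{gathered}
$$

Appendix A gives, again up to relative corrections $O(m^{-1/2})$,

$$
\begin{aligned}
\epsilon^{-1}\frac{d\ln e}{d\ell}&=8L(A^2+C^2)-4P(1+e)f(w),\\
\epsilon^{-1}\frac{d\ln w}{d\ell}&=P\,[eG(w)-2H(w)]+c\Big[\frac{y^2}{6}-2u^2-\frac{B^2}{4}+\frac{A^2+C^2}{12}\Big].
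\end{aligned} \tag{12}
$$

We also need the two-loop correction to Eq. (10). It consists of a common rescaling of $(B,A,C)$, terms proportional to $\gamma_\perp$, terms of order $\epsilon/m$, and

$$
\begin{aligned}
\delta\dot B&=2\epsilon\gamma\big[(L-1)B(A^2+C^2)+24L\,uAC\big],\\
\delta\dot A&=2\epsilon\gamma\big[2AB^2+(7L-1)AC^2+12(1+L)uBC\big],\\
\delta\dot C&=2\epsilon\gamma\big[2CB^2+(7L-1)CA^2+12(1+L)uAB\big].
\end{aligned} \tag{13}
$$

Appendix B shows that higher loops do not affect the conclusions below.

### B. Fixed point of the RG flow

At $m=\infty$, Eqs. (10) and (11) have the fixed point

$$
B=C=0,\quad A=\tfrac14,\quad u=\tfrac18,\quad \sigma=\tfrac1{32},\quad y=\tfrac{15}{32},\quad P=\tfrac{65}{1024}. \tag{14}
$$

The linearized flow is block triangular. The pair $(u,A)$ has eigenvalues $-1$ and $-1/2$. The block $(\sigma,P,y)$ has characteristic polynomial

$$
\lambda^3+\tfrac{15}8\lambda^2+\tfrac{159}{256}\lambda+\tfrac{65}{256}.
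$$

It is stable by the Routh–Hurwitz criterion, since $\tfrac{15}{8}\cdot159>65$. The pair $(B,C)$ has eigenvalues $\pm i/2$ and is treated in Sec. IV C.

We next fix the two slow variables. At the point (14), the right sides of Eq. (12) vanish when

$$
e=\frac{128L}{65f(w)}-1,\qquad \Psi(w)\equiv\frac c6-2H(w)+e\,G(w)=0 .
$$

On $0<w\le0.01$ we have $0.496<f<1/2$, and hence $0.133<e<0.142$. As $w\to0$, $G$ diverges and $\Psi\to+\infty$. At $w=0.01$, we have $G=3.434$, $H=0.4926$ and $e=0.1415$, so $\Psi=-0.38$. A root therefore lies in this interval. It is at $w\approx4\times10^{-4}$, independent of $m$ and $\epsilon$ at leading order.

In the variables $(\ln e,\ln w)$, the Jacobian at the root is

$$
\epsilon P\begin{pmatrix}-4ef&-4(1+e)wf'\\ eG&w(eG'-2H')\end{pmatrix}.
$$

Throughout the interval,

$$
|f'|\le\tfrac38,\qquad |H'|\le\tfrac34,\qquad 0<wG<0.04,\qquad wG'=-\frac{4+3w}{(1+w)^2(2+w)^2}<-0.97 .
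$$

The lower right entry is thus below $-0.11$, and the trace is negative. The determinant of the matrix exceeds $4e(0.49\times0.11-1.15\times0.015)>0$. Both slow directions are stable.

After dividing the slow equations by $\epsilon$, the full Jacobian is nonsingular. By the implicit function theorem, the fixed point persists for large finite $m$ and small $\epsilon$, and the seven stable directions remain stable.

The nonlinearity is also confining near this point. In the time derivative of $|q|\psi^2/D_\psi+|p|\sum_i|\Phi_i|^2/D_\Phi$, the terms coupling $\psi$ to $\Phi_i$ cancel. The remaining quartic terms are negative definite. Indeed, $y>0$, and the symmetric part of $g_{ij}$ has the positive eigenvalues $u+\sigma/2$ and $u\pm B/2$, up to $O(1/m)$.

### C. Limit cycle

The remaining pair of directions decides whether the attractor is a point or a cycle. We show that the leading flow has a family of closed orbits, and then compute the drift across this family.

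**Closed orbits.** Define

$$
R^2=A^2+B^2,\qquad \kappa^2=\frac{B^2+C^2}{R^2},\qquad (\hat B,\hat A,\hat C)=\frac{(B,A,C)}{R},\qquad d\tau=2R\,d\ell .
$$

At $m=\infty$, Eq. (10) becomes $\dot R=(1-8u)R$ together with the equations of an Euler top,

$$
\partial_\tau\hat B=\hat A\hat C,\qquad \partial_\tau\hat A=-\hat B\hat C,\qquad \partial_\tau\hat C=-\hat A\hat B . \tag{15}
$$

Thus $\kappa$ is conserved and the motion is periodic. For small $\kappa$, we have $\hat B\simeq\kappa\cos(\ell/2)$ and $\hat C\simeq-\kappa\sin(\ell/2)$.

The terms $\gamma$ and $\gamma_\perp$ in Eq. (10) do not destroy these orbits. Without the term $2\sigma/m$, and after a change of time, the ratios $(B/A,C/A)$ obey a closed planar system. This system is reversible under $B\to-B$, so its orbits near the origin are closed. We may therefore use its exact first integral in place of $\kappa^2$, at the cost of relative corrections $O(m^{-1/2})$. At one loop, the only source of drift is the term $2\sigma/m$, which is induced by the coupling to $\psi$.

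**Response of the other couplings.** The stable couplings follow the top periodically. We write their deviations from Eq. (14) as

$$
\delta Q=\frac{\kappa^2}{16}\big[Q_0+\operatorname{Re}(Q_1e^{i\ell})\big]+O(\kappa^4).
$$

The equation for $u$ reads $\dot u=u-10u^2+R^2(1+\kappa^2-3\hat B^2)/2$. Together with the equation for $R$, it gives $u_0=0$, $R_0=1$, and

$$
iR_1=-2u_1,\qquad \big(i+\tfrac32\big)u_1=\tfrac14R_1-\tfrac34 .
$$

Hence

$$
u_1=-\tfrac3{20}(3-i),\qquad R_1=-\tfrac3{10}(1+3i). \tag{16}
$$

In the equation for $\sigma$, the source is $A^2+B^2+C^2=R^2(1+\kappa^2-\hat B^2)$. The averaged equations for $(\sigma,P,y)$ are

$$
P_0=1+\tfrac1{16}\sigma_0,\qquad y_0=-\sigma_0,\qquad 3P_0=\tfrac{29}{16}y_0,
$$

so $\sigma_0=-3/2$. The oscillating parts satisfy

$$
\begin{gathered}
\big(i+\tfrac1{16}\big)\sigma_1=P_1-\tfrac14u_1-\tfrac12R_1+\tfrac12,\\
iP_1=-\tfrac{65}{512}(y_1+\sigma_1+4u_1),\qquad \big(i+\tfrac{29}{16}\big)y_1=3P_1 .
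\end{gathered}
$$

(In this paragraph, subscripts label harmonics.) The solution is

$$
\sigma_1=\frac{29876-49852\,i}{5\,(13280+3104\,i)},\qquad \operatorname{Re}\sigma_1=0.2602 . \tag{17}
$$

**Drift of the amplitude.** A perturbation of Eq. (10) changes $\kappa^2$ at the rate

$$
\frac{d\kappa^2}{d\ell}=\frac{2}{R^2}\big[(1-\kappa^2)B\,\delta\dot B+C\,\delta\dot C-\kappa^2A\,\delta\dot A\big].
$$

A common rescaling of $(B,A,C)$ drops out. The two-loop terms proportional to $\gamma_\perp$ contribute with a sign that reverses under $(B,C)\to(-B,-C)$. This map shifts the orbit by half a period, so these terms average to zero.

We insert the term $2\sigma/m$ and Eq. (13), and use $\hat C^2-\kappa^2\hat A^2=-(1-\kappa^2)\hat B^2$. With brackets denoting the average over a period in $\tau$, we find

$$
\begin{aligned}
\frac{\langle\partial_\tau\kappa^2\rangle}{1-\kappa^2}={}&-\frac2m\Big\langle\frac{\sigma\hat B^2}{R}\Big\rangle+24\epsilon\gamma(1+3L)\langle u\hat A\hat B\hat C\rangle\\
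&+2\epsilon\gamma\Big\langle R\big[(L-1)\hat B^2(\hat A^2+\hat C^2)-2\hat B^4+(7L-1)\hat A^2\hat C^2\big]\Big\rangle .
\end{aligned} \tag{18}
$$

Integrating $(\partial_\tau\hat B)^2$ by parts in Eq. (15) gives

$$
\langle\hat A^2\hat C^2\rangle=\langle\hat B^2(\hat A^2+\hat C^2)\rangle=\langle\hat B^2\rangle\big[1-\tfrac12\kappa^2+O(\kappa^4)\big].
$$

We also have $\langle\hat B^4\rangle\simeq\tfrac34\kappa^2\langle\hat B^2\rangle$, and Eq. (16) gives

$$
4R=1+\kappa^2\big(\tfrac14-\tfrac3{40}\cos\ell+\tfrac9{40}\sin\ell\big),\qquad \delta u=-\tfrac{3\kappa^2}{320}(3\cos\ell+\sin\ell).
$$

Divided by $\langle\hat B^2\rangle$, the three terms of Eq. (18) are, through order $\kappa^2$,

$$
\begin{aligned}
&-\frac1{4m}\Big[1+\kappa^2\Big(2\sigma_0+\operatorname{Re}\sigma_1-\frac{17}{80}\Big)\Big],\\
&\frac{\epsilon\gamma}2\cdot\frac9{40}(1+3L)\kappa^2,\\
&\frac{\epsilon\gamma}2\Big[(8L-2)\Big(1-\frac{\kappa^2}4\Big)+\Big(\frac{9L}{40}-\frac32\Big)\kappa^2\Big].
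\end{aligned}
$$

Their sum gives the amplitude equation, up to a positive factor $1+O(\kappa^2)$:

$$
\frac{d\kappa^2}{d\ell}=\frac{\kappa^2}{16m}\Big[\frac{\epsilon}{\epsilon_c}(1-b_2\kappa^2)-(1-b_1\kappa^2)+O(\kappa^4)\Big]. \tag{19}
$$

Here $\epsilon_c$ is given by Eq. (3), and

$$
b_1=\frac{257}{80}-\operatorname{Re}\sigma_1=2.952,\qquad b_2=\frac14+\frac{51-36L}{40(8L-2)}=3.621 . \tag{20}
$$

**Hopf bifurcation.** For $\epsilon=O(m^{-1/2})$, the terms omitted from Eq. (19) are

$$
\kappa^2\,O(m^{-3/2}+\epsilon m^{-1}+\epsilon^2m^{-1/2}+\epsilon^3)=\kappa^2\,O(m^{-3/2}).
$$

They are smaller than the retained terms by a factor $m^{-1/2}$. The slow variables $e$ and $w$ shift by $O(\kappa^2)$ on the orbit. They enter Eq. (19) only through the omitted terms.

The linear part of Eq. (19) shows that the pair of eigenvalues near $\pm i/2$ crosses the imaginary axis transversally at $\epsilon_c$. All other eigenvalues have negative real part by Sec. IV B. This establishes the stability of the NEFP for $\epsilon<\epsilon_c$.

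At $\epsilon_c$, the first Lyapunov coefficient has the sign of $b_1-b_2=-0.668$. The Hopf theorem [15] therefore gives an asymptotically stable periodic orbit for $\epsilon$ slightly above $\epsilon_c$. Its amplitude is $\kappa^2\simeq(\epsilon/\epsilon_c-1)/(b_2-b_1)$, which is Eq. (5).

### D. Universal scaling behavior

At one loop, the two masses mix through the matrix

$$
\begin{pmatrix}y&2mp\\ q&4u+\sigma\end{pmatrix}.
$$

At the point (14), its trace is $1$ and its determinant is $5/16$. Its eigenvalues are $1/2\pm i/4$, which gives $\nu$ in Eq. (4).

The self-energies in Appendix A give the running exponents of $\Phi_i$:

$$
\frac{\eta'}{\epsilon^2}=2u^2+\frac{B^2}4-\frac{A^2+C^2}{12},\qquad \frac{\eta-\eta'}{\epsilon^2}=-2L(A^2+C^2),\qquad z-2=c\,\eta' . \tag{21}
$$

Inserting Eq. (14) completes Eq. (4).

On the limit cycle, the method of characteristics gives

$$
\mathcal C(k)\propto k^{-2}\exp\Big(-\epsilon^{-1}\int^{\ell}\eta\,d\ell'\Big)\,[1+O(\epsilon^2)],\qquad \ell=\epsilon\ln(\Lambda/k).
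$$

The last factor depends only on the running couplings. Hence $k^{2-\bar\eta}\,\mathcal C(k)$ is periodic in $\ln k$, with the preferred scaling factor $\ln b_*\simeq4\pi/\epsilon$. Its leading harmonic has half this period.

By Eq. (16), the oscillating part of $\eta$ is

$$
\frac{\epsilon^2\kappa^2}{16}\operatorname{Re}\big[(0.658+0.371\,i)\,e^{i\ell}\big].
$$

Integrating over $\ell$ yields Eq. (6). The modulation is of order $\epsilon$, so the $O(\epsilon^2)$ factor cannot cancel it. The cycle thus appears in an observable and cannot be removed by redefining the couplings. It also differs from the apparent cycles that amount to field rotations [16], since our symmetries forbid any mixing of the fields.

## V. Conclusion and outlook

We have shown that nonreciprocal couplings between Ising fields can produce an attracting RG limit cycle, and with it discrete scale invariance of the critical state. The same model has a fully stable NEFP with complex $\nu$. Both attractors are reached by tuning two parameters. The vertex corrections needed for this analysis also revise the leading-order flow of the two-field models of Refs. [1,2].

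Our results have definite limits. The cycle is established for large $m$, small $\epsilon$ and small amplitude, and we make no claim about $d=3$. We have not determined the smallest admissible $m$. For two fields, Eq. (2) removes the published Ising NEFP but does not exclude other fixed points, in particular with $D_1\ne D_2$. It would be useful to find where that flow ends, and whether a cycle can occur with only a few fields.

## Appendix A: Perturbative RG

### 1. Diagrammatic techniques

The correlation propagator is $e^{-Dk^2|t|}/k^2$. The response propagator, including the factor $D$ of the vertex it leaves, is $\Theta(t)Dk^2$ times the same expression. Each vertex has one response leg. We call the vertex with the external response leg the root. By causality it is the latest vertex.

Order the vertices in time and integrate backward from the root. Each interval contributes the inverse of the total rate $\sum Dk^2$ of the lines that cross it. The next vertex contributes the rate of the line carrying its response leg. A four-point diagram therefore equals the static integrand times an average $W$, defined by the following rule:

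> Starting at the root, choose a line from the visited vertices to an unvisited one, with probability proportional to its rate. That line carries the response leg of the new vertex. A vertex joining species $i$ and $j$ has the value $g_{ij}$ if its response leg belongs to $i$.

At one loop this rule gives Eq. (9).

At two loops, chains of bubbles have no simple pole. The remaining diagram has an apex with two external legs, two side lines of momentum $\mathbf k$, and a bubble with momenta $\mathbf q$ and $\mathbf k-\mathbf q$. In the static theory it contributes $+\sum_{6}\lambda\lambda\lambda/(16\pi^2)^2$ to the infrared flow of the quartic tensor $\lambda$ [17], where the sum is over six channels. The unintegrated diagram carries the symmetry factor $1/2$.

Let $W_\infty$ be the limit of $W$ as $|\mathbf q|\to\infty$. This constant part renormalizes exactly as in the static theory. The difference $W-W_\infty$ has no subdivergence. Its logarithm has the coefficient $\overline{W-W_\infty}/(8\pi^2)^2$, where

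$$
\overline F=\frac1{2\pi^2}\int\frac{d^4q\;F}{\mathbf q^2(\mathbf k-\mathbf q)^2}.
$$

The static coefficient is therefore multiplied by $W_\infty+2\,\overline{W-W_\infty}$.

In the cases we need, the side lines share one value of $D$ and the bubble lines have the value $wD$. Then $W$ is a polynomial in

$$
X=\frac{\mathbf k^2}{\mathbf k^2+w\mathbf q^2+w(\mathbf k-\mathbf q)^2}.
$$

To evaluate $\overline X$, write its denominator as a time integral and use the real-space correlator $(1-e^{-\mathbf x^2/4Dt})/(4\pi^2\mathbf x^2)$. Differentiating with respect to the $D$ of the side line then gives $\overline{X^2}$. The results are

$$
\begin{gathered}
\overline X=\frac12\int_0^\infty\frac{ds}{s^2}(1-e^{-s})(1-e^{-s/w})^2=\overline{X^2}+f(w),\\
\overline{X^2}=\frac12\ln\frac{(1+w)^2}{w(2+w)} .
\end{gathered} \tag{A1}
$$

At $w=1$, the prescription is simply $X\to3L$ and $X^2\to L$.

### 2. Two-loop vertex diagrams

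Let $g^\pm_{ij}=(g_{ij}\pm g_{ji})/2$. For equal $D$, the rule gives the following contributions to $\dot g_{ij}/\epsilon$, with $i\ne j$.

| Row | Apex legs | Sides | Bubble | Factor | $W$ |
|---|---|---|---|---|---|
| 1 | $ii$ | $kk$, $k\ne j$ | $kj$ | $2n_k$ | $g_{ik}g_{kj}(g^+_{kj}+Xg^-_{kj})$ |
| 2 | $jj$ | $kk$, $k\ne i$ | $ik$ | $2n_k$ | $g_{ik}g_{kj}(g^+_{ik}-X^2g^-_{ik})$ |
| 3 | $ii$ | $jj$ | $kk$, $k\ne j$ | $n_k$ | $g_{ij}g_{jk}(g_{kj}+2Xg^-_{jk})$ |
| 4 | $jj$ | $ii$ | $kk$, $k\ne i$ | $n_k$ | $g_{ij}g_{ik}(g_{ki}+2X^2g^-_{ik})$ |
| 5 | $ij$, root at apex | $ij$ | $kk$ | $n_k$ | $g_{ij}[2Xg_{ik}g_{jk}+(1-X)(g_{ik}g_{kj}+g_{jk}g_{ki})]$ |
| 6 | $ij$, root elsewhere | $ij$ | $kk$ | $2n_k$ | $g_{ik}[X^2g_{ij}g_{jk}+(1-X)(Xg_{ij}+g^+_{ij})g_{kj}]$ |
| 7 | $ij$, root at apex | $ij$ | $ij$ | $4$ | $g_{ij}[(g^+_{ij})^2-X(g^-_{ij})^2]$ |
| 8 | $ij$, root elsewhere | $ij$ | $ij$ | $4$ | $g_{ij}[(g^+_{ij})^2-Xg^+_{ij}g^-_{ij}+X^2g^-_{ij}(g^+_{ij}-g^-_{ij})]$ |

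When a vertex equals $g_{kk}$, the factor $n_k$ becomes $n_k+2$. The cases excluded from rows 3 and 4 add $3g_{ij}[(n_i+2)g_{ii}^2+(n_j+2)g_{jj}^2]$. Rows 3 and 4 also hold for unequal $D$.

As an example, consider row 1. The root is the apex and has the value $g_{ik}$. The second vertex is reached along a side line and has the value $g_{kj}$. The third is reached along a side line with probability $X$, giving $g_{kj}$, and otherwise along either bubble line, giving $g^+_{kj}$ on average.

Field renormalization adds $-\epsilon^{-1}(\eta'_i+\eta_j)g_{ij}$ to $\dot g_{ij}$. We take the two-loop self-energies from Refs. [1,2], summed over the other species. With $w=D_k/D_i$, they are

$$
\begin{aligned}
(\eta_i-\eta_i')/\epsilon^2&=-2\sum_{k\ne i}n_kg_{ik}(g_{ik}-g_{ki})f(w),\\
(z_i-2)/\epsilon^2&=\tfrac c2(n_i+2)g_{ii}^2+\sum_{k\ne i}n_k\big[g_{ik}^2G(w)+2g_{ik}g_{ki}H(w)\big].
\end{aligned} \tag{A2}
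$$

For equal $D$, one has $f=L$, $G=H=c/6$ and $z_i-2=c\,\eta_i'$.

If all couplings equal $u$, the table and Eq. (A2) sum to $3(3N+14)u^3$, the known $O(N)$ coefficient.

### 3. Two order parameters

Write $g^\pm=(p\pm q)/2$. Omitting terms common to $p$ and $q$, the table contributes to $\epsilon^{-1}d\ln|p|/d\ell$ the amount

$$
Lg^-\big[2y_1+10y_2+2n_2p-6n_1q-8g^+\big].
$$

Subtracting the same expression with $1\leftrightarrow2$ gives the vertex part of Eq. (2),

$$
L(p-q)\big[6(y_1+y_2)-2(n_2p+n_1q)-4(p+q)\big]. \tag{A3}
$$

Equation (A2) supplies the remaining term, $-2L(p-q)(n_2p+n_1q)$. Setting all couplings to $1/(N+8)$ in the bracket of Eq. (2) gives the $O(N)$ exponent quoted in Sec. II A.

There is an independent check. For $n_1=n_2=1$, the point $y_1=y_2=p=q=1/6$ becomes two decoupled Ising models after a rotation by $\pi/4$. In that basis, the non-equilibrium perturbation is a correlation between the two noises. Its exact exponent is $2-\eta-z=-L\epsilon^2/9+O(\epsilon^3)$, in terms of the Ising exponents of model A.

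The temperature term alone already gives this value, so the vertex part must vanish at this point. It does: the bracket in Eq. (A3) equals $2-\tfrac23-\tfrac43=0$.

### 4. The model of Sec. III

For the ratio $e$, the following terms survive at large $m$.

- Rows 3 and 4 with $\psi$ on the side lines give $-2P(1+e)f(w)$, by Eq. (A1). The field renormalization of $\psi$ gives the same amount.
- Rows 1 and 2 give $16L\sum_j(h^-_{ij})^2$.
- Rows 3 and 4 with $\Phi$ on the side lines give $8L\sum_j(h^-_{ij})^2$. The field renormalization of $\Phi$ gives the same amount.

All other terms either cancel in the ratio or contain an unsummed factor of $p$ or $q$. Since $\sum_j(h^-_{ij})^2\simeq(A^2+C^2)/4$, we obtain the first line of Eq. (12). The second line is $(z_\psi-z_\Phi)/\epsilon^2$. Equation (A2) also yields Eq. (21).

In $\dot h/\epsilon$, rows 3 and 4 and the field renormalization only rescale $h$. Rows 7 and 8, and all other diagrams containing $\psi$, change $(B,A,C)$ by $O(1/m)$. Rows 1, 2, 5 and 6 give

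$$
\begin{aligned}
&48u\;h\circ(h^++Lh^-)+8\,h*\big[h\circ(h^++Lh^-)\big]+4(1-3L)\,h^+\circ(h*h)\\
&\quad+2\,h\circ\big[8L\,h*h^T+(1+L)\,h*h+(1-3L)\,h^T*h^T\big].
\end{aligned}
$$

By Eq. (8), the parts of these four terms proportional to $\gamma$ are $2\gamma$ times

$$
\begin{aligned}
&12u\,\big(2LAC,\;(1+L)BC,\;(1+L)AB\big),\\
&\big(-(1+L)B(A^2+C^2),\;(1+L)AB^2+2LAC^2,\;(1+L)CB^2+2LCA^2\big),\\
&(1-3L)\,\big(0,\;AB^2,\;CB^2\big),\\
&\big(2LB(A^2+C^2),\;2LAB^2+(5L-1)AC^2,\;2LCB^2+(5L-1)CA^2\big).
\end{aligned}
$$

Their sum is Eq. (13).

## Appendix B: Higher orders

We first show that each loop order is bounded uniformly in $m$. To a diagram, associate a graph with one node for each index line and one edge for each factor $g_{ij}$. The two open index lines are the terminals. A bridge, meaning an edge whose removal disconnects the graph, must separate the terminals. Otherwise it would cut off a tadpole, which vanishes at criticality in dimensional regularization.

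The index sum is therefore a matrix product of bridges and two-edge-connected pieces. For a two-edge-connected graph, Mingo and Speicher [18] bound the operator norm of the matrix obtained by summing over all but two nodes. The bound is the product of the norms of the edge matrices, independently of their dimension.

Within our symmetry class, the operator norm of $g$ is equivalent, uniformly in $m$, to the largest of

$$
|u|,\;|y|,\;|\sigma|,\;|A|,\;|B|,\;|C|,\;\sqrt m\,|p|,\;\sqrt m\,|q| .
$$

The $r$-loop contribution to the flow is thus $O(\epsilon^{r-1})$, uniformly in $m$, for $w$ near its fixed-point value. In particular, four and more loops contribute $O(\epsilon^3)$.

The three-loop term requires a closer look, because $\epsilon_c^2$ is of the same order as $1/m$. Its graphs have four edges. Any block joining two nodes with more than one edge is then a pointwise product of two matrices whose off-diagonal entries are $O(m^{-1/2})$. Such a block is diagonal up to entries $O(1/m)$, which contribute $O(m^{-1/2})$ to $(B,A,C)$.

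At leading order, only the bridges therefore produce a nonconstant term. Causality places the response leg of each bridge on the side of the root, so each bridge gives $h$ and never $h^T$. A diagram with three or more bridges factorizes into at least two divergent integrals and has no simple pole. The leading three-loop term is consequently a real combination of $h$ and $h*h$. This is the familiar quadratic form of double-trace beta functions at large $N$ [19].

The term $h$ rescales $(B,A,C)$, and the term $h*h$ changes the speed of the top in Eq. (15). Neither changes $\kappa$. The three-loop drift is therefore $O(\epsilon^2m^{-1/2})$, as used in Sec. IV C.
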